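\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\Rc}{\mathbf{Rc}}
\newcommand{\Sc}{\mathbf{R}}
\newcommand{\dvol}{\mathrm{d}V}
\newcommand{\mup}{\boldsymbol{\mu}_+}
\newcommand{\G}{\mathcal{G}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tg}{\tilde{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\title[Immortal Ricci flows and the divergence theorem]{Long-time limits of
immortal Ricci flows via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorem that the time slices of an immortal
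Ricci flow with bounded curvature and diameter sub-converge to Riemannian
orbifolds. The same argument proves his non-collapsing theorem for type-III
flows, under the weaker hypothesis $\liminf_{t\to\infty}t\mup'(t)=0$. The
earlier proofs construct a global volume density for the central collapsing
directions. We replace that construction by one integration by parts, which is
justified by counting preimages under exponential maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a solution of the Ricci flow equation $\partial_tg(t)=-2\Rc_{g(t)}$ on
a closed connected manifold $M$ of dimension $m\ge 2$. It is called
\emph{immortal} if it exists for all $t\ge0$. Bounds on the curvature and the
diameter of such a flow give no evident lower bound for the volume
$|M|_{g(t)}$, so one has to allow for collapsing as $t\to\infty$. A collapsed
limit of manifolds with bounded curvature can be more singular than an orbifold.
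Huang \cite[Theorem 1.1]{Huang} showed that this does not happen along the flow.

\begin{theorem}[Orbifold limits]\label{thm:main1}
Let $(M,g(t))$ be an immortal Ricci flow whose curvature and diameter are
bounded independently of $t$. For every sequence $t_i\to\infty$, a subsequence
of $\{(M,g(t_i))\}$ converges in the Gromov--Hausdorff sense to a compact
Riemannian orbifold.
\end{theorem}

His second theorem \cite[Theorem 1.3]{Huang} concerns the non-decreasing entropy
$\mup(t)$ of Feldman, Ilmanen and Ni \cite{FIN}, recalled in \S2.3. It assumes
that $t\mup'(t)\to0$. We will only need this along one sequence of times.

\begin{theorem}[Non-collapsing of type-III flows]\label{thm:main2}
Let $(M,g(t))$ be an immortal Ricci flow with $\sup_M|\Rm_{g(t)}|=O(t^{-1})$ and
$\diam(M,g(t))=O(t^{1/2})$ as $t\to\infty$. Suppose that $t_i\mup'(t_i)\to0$ for
some sequence $t_i\to\infty$. Then
\[
\liminf_{t\to\infty}\ |M|_{g(t)}\diam(M,g(t))^{-m}\ >\ 0,
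\]
and a subsequence of $\{(M,t_i^{-1}g(t_i))\}$ converges smoothly to a closed
$m$-dimensional Einstein manifold with Einstein constant $-\frac12$.
\end{theorem}

The purpose of this article is to give a simple proof of these theorems. Call a
sequence $\{(M_i,g_i)\}$ of closed connected $m$-manifolds \emph{controlled} if
there are constants $D,C_0,C_1,\ldots$ with
\begin{align}\label{eq:controlled}
\diam(M_i,g_i)\le D,\qquad \sup_{M_i}|\nabla^l\Rm_{g_i}|\le C_l
\quad\text{for all } i \text{ and } l.
\end{align}
A subsequence then has two limits. One is the Gromov--Hausdorff limit $X$. The
other is a smooth metric $\tg$ on a finite disjoint union $U$ of $m$-dimensional
balls, obtained by pulling back the $g_i$ under exponential maps. We call
$(U,\tg)$ the \emph{unwrapped limit}; see \S2.1. In the settings of Theorems
\ref{thm:main1} and \ref{thm:main2}, short maximum principle arguments give
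$\Rc_{\tg}=0$ and $\Rc_{\tg}=-\frac12\tg$ respectively, the former being due to
Hilaire \cite{Hilaire12}. The difficulty lies in the following statement, which
does not involve the flow.

\begin{theorem}[Limits with non-positive Ricci curvature]\label{thm:static}
Let a controlled sequence $\{(M_i,g_i)\}$ have Gromov--Hausdorff limit $X$ and
unwrapped limit $(U,\tg)$.
\begin{enumerate}
\item If $\Rc_{\tg}\le0$, then $X$ is a compact Riemannian orbifold.
\item If $\Rc_{\tg}<0$, then $\dim X=m$ and $\lim_{i\to\infty}|M_i|_{g_i}>0$.
\end{enumerate}
\end{theorem}

Part (1) is due to Naber and Tian \cite[Theorem 1.2 and the remark after
it]{NT2}, and part (2) to Rong \cite[Theorem 0.4]{Rong}. The shortest proof of
Theorem \ref{thm:main1} that we can assemble from the literature combines
\cite{Hilaire12} with \cite{NT2}. We assume none of these results. Our
contribution is the proof of Theorem \ref{thm:static}, which we now describe.

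By Fukaya's local description of collapsing \cite{Fukaya88}, each ball of $U$
carries a nilpotent Lie algebra of Killing fields. Let $\xi_1,\ldots,\xi_k$ be a
basis of its center, and put
\[
\psi\ :=\ \ln|\xi_1\wedge\cdots\wedge\xi_k|.
\]
If $\psi$ is finite everywhere, then $X$ is an orbifold. If $\Rc_{\tg}\le0$,
then $\psi$ is subharmonic. The idea of using the center in this way comes from
\cite{NT2}, and both \cite{NT2} and \cite{Huang} conclude by the maximum
principle. However, $\psi$ is determined on each ball only up to an additive
constant, while the maximum principle needs a single function on $X$. In
\cite{NT2} the passage from local to global rests on the $N^*$-bundle and the
holonomy of its flat connection. In \cite{Huang} it rests on the limit central
density. Both are long constructions, built on frame bundles and on the
nilpotent fibrations of Cheeger, Fukaya and Gromov \cite{CFG}.

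We never match the constants. The vector field $\nabla\psi$ does not depend on
them, so it is already global. Since the $M_i$ are closed, the limit inherits a
divergence theorem from them, and so the non-negative measure $\Delta\psi$ has
total mass zero. Hence $\psi$ is harmonic, and in particular finite. If
$\Rc_{\tg}<0$, harmonicity moreover forces $k=0$. Fukaya's local description,
stated as Theorem \ref{thm:Fukaya} below and also used in the earlier proofs, is
the only structure theorem about collapsing that we need.

After fixing the background in \S2, we prove the divergence theorem in \S3 and
Theorem \ref{thm:static} in \S4. Theorems \ref{thm:main1} and \ref{thm:main2}
are deduced in \S5, and \S6 records further relations with earlier work.

\section{Background}

This section collects the standard facts on which the proofs rely.

\subsection{Unwrapping by exponential maps}
Let $\{(M_i,g_i)\}$ be controlled. Fix $r>0$, depending only on $m$ and $C_0$,
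so that every exponential map of every $M_i$ is a local diffeomorphism on the
ball of radius $6r$ and changes lengths there by a factor of at most $2$. By the
Bishop--Gromov inequality, there are points $p_{i,1},\ldots,p_{i,N}\in M_i$,
with $N$ independent of $i$, whose $r$-balls cover $M_i$. Let
$B_1(s),\ldots,B_N(s)$ be disjoint copies of the open ball of radius $s$ about
$0\in\mathbb{R}^m$, and put
\[
U(s):=B_1(s)\sqcup\cdots\sqcup B_N(s),\qquad B_a:=B_a(6r),\qquad U:=U(6r).
\]
Choose an orthonormal frame at each $p_{i,a}$, and let $\pi_i:U\to M_i$ be
$\exp_{p_{i,a}}$ on $B_a$.

By \eqref{eq:controlled}, the metrics $\tg_i:=\pi_i^*g_i$ have uniformly bounded
derivatives of each order \cite[\S4]{Hamilton95}. After passing to a
subsequence, $\tg_i\to\tg$ in $C^\infty_{loc}(U)$, the $M_i$ converge to a
compact connected metric space $X$, and the $\pi_i$ converge to a continuous map
$\pi:U\to X$ with $\pi(\overline{U(r)})=X$.

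The Gauss lemma gives the following \emph{path lifting} property. If $x\in
B_a(s)$ and $s+\ell\le6r$, then a path of length at most $\ell$ issuing from
$\pi_i(x)$ has a unique lift issuing from $x$, and this lift stays in
$B_a(s+\ell)$. Different lifts of one path have different endpoints.

\subsection{The limit pseudogroup}
Let $\G_i$ be the pseudogroup of local diffeomorphisms $\gamma$ of $U$ with
$\pi_i\circ\gamma=\pi_i$. If $\pi_i(x)=\pi_i(y)$, then exactly one germ $\gamma$
in $\G_i$ takes $x$ to $y$. It preserves $\tg_i$, so it equals $\exp_y\circ\,
d\gamma\circ\exp_x^{-1}$. It is therefore determined by its $1$-jet, and it
extends to a ball about $x$ of uniform size as long as $x$ and $y$ stay in a
compact subset of $U$.

Pass to a subsequence along which the sets of $1$-jets of the $\G_i$ converge,
in the sense that every subsequential limit of jets is a limit along the whole
sequence. The local isometries of $\tg$ that are locally smooth limits of
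elements of $\G_i$ then form a pseudogroup $\G$. It has two elementary
properties.
\begin{enumerate}
\item[(G1)] If $x_i\to x$ and $y_i\to y$ in $U$ and $\pi_i(x_i)=\pi_i(y_i)$,
then the elements of $\G_i$ taking $x_i$ to $y_i$ sub-converge smoothly near $x$
to an element of $\G$ taking $x$ to $y$.
\item[(G2)] The orbits of $\G$ are the fibers of $\pi$. In particular, every
orbit meets $\overline{U(r)}$.
\end{enumerate}
Property (G1) holds because the $1$-jets sub-converge. For (G2), $\G$ clearly
preserves $\pi$. Conversely, if $\pi(x)=\pi(y)$, lift a shortest path from
$\pi_i(y)$ to $\pi_i(x)$, starting at $y$. Its endpoint $y_i$ tends to $y$, and
(G1) applies.

The next theorem is due to Fukaya \cite[\S\S3--5]{Fukaya88}; see also
\cite[\S2]{Glickenstein}. We state it for several charts at once, as Lott does
in \cite[\S5]{Lott07}. There the Killing fields form a locally constant sheaf,
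and $\n_a$ is its space of sections over the simply connected set $B_a$.

\begin{theorem}[Local structure of the limit]\label{thm:Fukaya}
Each $(B_a,\tg)$ carries a finite-dimensional nilpotent Lie algebra $\n_a$ of
Killing fields with the following properties.
\begin{enumerate}
\item A vector field on a connected open subset of $B_a$ has its local flow in
$\G$ if and only if it is the restriction of an element of $\n_a$.
\item If no non-zero element of $\n_a$ vanishes at $x\in B_a$, then a
neighborhood of $\pi(x)$ in $X$ is isometric to the quotient of a smooth
Riemannian manifold of dimension $m-\dim\n_a$ by a finite group of isometries.
\end{enumerate}
\end{theorem}

Here (1) is the closed subgroup theorem for local groups, (2) is the slice
theorem, and the nilpotency is a form of the Margulis lemma. The theorem holds
for every controlled sequence, including those whose limits are not orbifolds;
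see Remark \ref{rmk:examples}.

\subsection{Scalar curvature and entropy along the flow}
Along a Ricci flow the scalar curvature satisfies
\begin{align}\label{eq:R}
\partial_t\Sc\ =\ \Delta\Sc+2|\Rc|^2\ \ge\ \Delta\Sc+\tfrac2m\Sc^2.
\end{align}
For an immortal flow on a closed manifold, the maximum principle gives
\begin{align}\label{eq:Rmin}
-\frac{m}{2t}\ \le\ \min_M\Sc_{g(t)}\ \le\ 0\qquad\text{for all } t>0.
\end{align}
The upper bound holds because a positive minimum would blow up in finite time.
Since $\frac{d}{dt}|M|_{g(t)}=-\int_M\Sc\,\dvol$, the lower bound shows that
$t^{-m/2}|M|_{g(t)}$ is non-increasing.

The entropy $\mup(t)$ is the infimum of
\[
\int_M\Big(t\big(|\nabla\ln u|^2+\Sc\big)+\ln u\Big)\,u\ \dvol_{g(t)}
+\frac m2\ln(4\pi t)+m
\]
over positive functions $u$ with $\int_Mu\,\dvol_{g(t)}=1$. By \cite[Theorem 1.1
and the proof of Theorem 1.7(a)]{FIN}, the infimum is attained at a unique
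smooth positive function $u_t$, and
\begin{align}\label{eq:mu}
\mup'(t)\ =\ 2t\int_M\Big|\Rc-\nabla^2\ln u_t+\frac{g(t)}{2t}\Big|^2u_t\
\dvol_{g(t)}.
\end{align}

\subsection*{Conventions}
\emph{Invariant} means invariant under $\G$. Geometric quantities on $U$ refer
to $\tg$ unless another metric is indicated. Positive constants $c$ and $C$ do
not depend on $i$, and subsequences are not relabeled. A \emph{Riemannian
orbifold} is a metric space that is locally isometric to quotients of smooth
Riemannian manifolds by finite groups of isometries. Reflections are allowed,
and so is dimension zero.

\section{A divergence theorem on the unwrapped limit}

We work with a controlled sequence in the notation of \S2. The aim is a weight
$\phi$ on $U$ against which invariant objects integrate as they would on a
closed manifold. We start by showing that $\pi_i$ has about $|M_i|_{g_i}^{-1}$
sheets. For $p\in M_i$, let $n_a(s,p)$ be the number of points of
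$\pi_i^{-1}(p)\cap B_a(s)$.

\begin{lemma}[Counting preimages]\label{lem:count}
For all $i$ and all $p\in M_i$,
\[
|M_i|_{g_i}\sum_a n_a(3r,p)\ \ge\ c\qquad\text{and}\qquad
|M_i|_{g_i}\sum_a n_a(4r,p)\ \le\ C.
\]
\end{lemma}

\begin{proof}
Path lifting gives $n_a(s,p)\le n_a(s+\ell,q)$ whenever $d(p,q)\le\ell$ and
$s+\ell\le6r$. Also $\int_{M_i}n_a(s,\cdot)\,\dvol_{g_i}=|B_a(s)|_{\tg_i}$,
which is comparable to $s^m$.

For the lower bound, choose $a$ with $d(p,p_{i,a})\le r$. Any $q$ with
$n_a(r,q)>0$ lies within $2r$ of $p$, so $n_a(r,q)\le n_a(3r,p)$ for all $q\in
M_i$. Integrating in $q$ gives $|B_a(r)|_{\tg_i}\le|M_i|_{g_i}\,n_a(3r,p)$.

For the upper bound, take any $a$ and integrate $n_a(4r,p)\le n_a(5r,q)$ over
$q\in B(p,r)$. This gives $n_a(4r,p)\,|B(p,r)|_{g_i}\le|B_a(5r)|_{\tg_i}$.
Finally, $|B(p,r)|_{g_i}\ge c|M_i|_{g_i}$ by the Bishop--Gromov inequality and
the diameter bound.
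\end{proof}

\begin{proposition}[Divergence theorem]\label{prop:div}
After passing to a subsequence, there is a non-negative function $\phi\in
C_c^\infty(U)$, positive on $U(3r)$, with the following properties.
\begin{enumerate}
\item If $h_i\in C^0(M_i)$ and $h_i\circ\pi_i\to h$ locally uniformly on $U$,
then
\[
\frac{1}{|M_i|_{g_i}}\int_{M_i}h_i\ \dvol_{g_i}\ \longrightarrow\ \int_Uh\phi\ \dvol.
\]
\item If $Z$ is a continuous invariant vector field on an invariant open set
$\Omega\subset U$, and $|Z|$ is integrable over $\Omega\cap\supp\phi$, then
\[
\int_\Omega\langle Z,\nabla\phi\rangle\ \dvol\ =\ 0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth $\eta:U\to[0,1]$ that equals $1$ on $U(3r)$ and has compact support
$K\subset U(4r)$. Define smooth functions $\rho_i$ on $M_i$ and $\phi_i$ on $U$
by
\[
\rho_i(p)\ :=\ |M_i|_{g_i}\sum_{x\in\pi_i^{-1}(p)}\eta(x),\qquad
\phi_i\ :=\ \frac{\eta}{\rho_i\circ\pi_i}.
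\]
Lemma \ref{lem:count} gives $\rho_i\ge c$. Differentiating the sum term by term,
it also gives $|\nabla^l\rho_i|\le C\sup_K|\nabla^l\eta|_{\tg_i}$ for every
$l\ge0$. So a subsequence of $\{\phi_i\}$ converges smoothly to a function
$\phi$ with $c\eta\le\phi\le C\eta$. By construction,
\begin{align}\label{eq:partition}
\sum_{x\in\pi_i^{-1}(p)}\phi_i(x)\ =\ \frac1{|M_i|_{g_i}}\qquad
\text{for every } p\in M_i.
\end{align}
Hence the average of $h_i$ equals $\int_U(h_i\circ\pi_i)\phi_i\,\dvol_{\tg_i}$,
and (1) follows.

For (2), suppose first that $\Omega=U$. Average $Z$ to a continuous vector field
on $M_i$,
\[
Y_i(p)\ :=\ |M_i|_{g_i}\sum_{y\in\pi_i^{-1}(p)}\phi_i(y)\,d\pi_i(Z(y)),
\]
and let $Z_i$ be the lift of $Y_i$ to $U$. Differentiate \eqref{eq:partition}
along $Y_i$ and integrate over $M_i$. The result is
\begin{align}\label{eq:div_i}
\int_Ud\phi_i(Z_i)\ \dvol_{\tg_i}\ =\ 0.
\end{align}
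By \eqref{eq:partition}, $Z_i(x)$ is a convex combination of vectors
$(\gamma^*Z)(x)$ with $\gamma\in\G_i$ and $\gamma(x)\in K$. These vectors tend
to $Z(x)$ as $i\to\infty$, uniformly in $x\in K$ and in $\gamma$. Otherwise (G1)
and the continuity of $Z$ would produce $\gamma\in\G$ and $x\in K$ with
$(\gamma^*Z)(x)\ne Z(x)$. Thus $Z_i\to Z$ uniformly on $K$, and (2) is the limit
of \eqref{eq:div_i}.

For general $\Omega$, let $S$ be the compact set $\pi(K\setminus\Omega)$. By
(G2), $\Omega=\pi^{-1}(X\setminus S)$. Choose continuous functions
$\chi_j:X\to[0,1]$, each vanishing near $S$, that converge pointwise to $1$ on
$X\setminus S$. The fields $(\chi_j\circ\pi)Z$, extended by zero, are continuous
and invariant on $U$. Apply the previous case to them and use dominated
convergence.
\end{proof}

\section{The volume element of the center}

We first prove two classical facts about Killing fields on a connected, possibly
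incomplete, Riemannian manifold $B$. Recall that for a Killing field $\xi$ the
endomorphism $\nabla\xi$ is skew, that $\xi$ is determined by the values of
$\xi$ and $\nabla\xi$ at one point, and that
\begin{align}\label{eq:Bochner}
\tfrac12\Delta|\xi|^2\ =\ |\nabla\xi|^2-\Rc(\xi,\xi).
\end{align}

\subsection{Two lemmas on Killing fields}

\begin{lemma}[Isotropy is central]\label{lem:central}
Let $\n$ be a nilpotent Lie algebra of Killing fields on $B$. If $\xi\in\n$
vanishes at some point $x$, then $\xi$ lies in the center of $\n$.
\end{lemma}

\begin{proof}
The flow of $\xi$ fixes $x$ and acts by isometries near $x$. Its action on $\n$
therefore preserves the positive definite quadratic form
$\zeta\mapsto|\zeta(x)|^2+|\nabla\zeta(x)|^2$. So $\ad\xi$ is skew for this
form. It is also nilpotent, and hence zero.
\end{proof}

\begin{lemma}[Bochner inequality]\label{lem:Bochner}
Let $\xi_1,\ldots,\xi_k$ be commuting Killing fields on $B$, linearly
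independent over $\mathbb{R}$. Put
$H_{\alpha\beta}:=\langle\xi_\alpha,\xi_\beta\rangle$ and
$\psi:=\frac12\ln\det H$, with values in $[-\infty,\infty)$. Let $V_x\subset
T_xB$ be the span of the vectors $\xi_\alpha(x)$.
\begin{enumerate}
\item The function $\psi$ is not identically $-\infty$.
\item Wherever $\psi$ is finite, $\Delta\psi\ge-\operatorname{tr}(\Rc|_V)$.
\item If $\Rc\le0$, then $\psi\in W^{1,1}_{loc}(B)$, and the distribution
$\Delta\psi$ is a non-negative measure on all of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $x$ with $\dim V_x$ maximal, so that $V$ is a smooth distribution
near $x$. If $\dim V_x<k$, some non-trivial constant linear combination $\xi$ of
the $\xi_\alpha$ vanishes at $x$. Let $A:=\nabla\xi(x)$. Since $\xi$ is a
section of $V$ vanishing at $x$, the image of $A$ lies in $V_x$. Since
$\nabla_{\xi_\alpha}\xi=\nabla_\xi\xi_\alpha$ vanishes at $x$, the kernel of $A$
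contains $V_x$. So $A^2=0$, and $A=0$ because $A$ is skew. Hence $\xi\equiv0$, a
contradiction.

(2) A constant change of basis adds a constant to $\psi$, so we may assume that
$H$ is the identity matrix at the point considered. Put
$A_\alpha:=\nabla\xi_\alpha$. As the fields commute, $A_\alpha\xi_\beta=
A_\beta\xi_\alpha$, and therefore $\nabla H_{\alpha\beta}=-2A_\alpha\xi_\beta$.
With \eqref{eq:Bochner} we obtain
\[
\Delta\psi\ =\ \frac12\sum_\alpha\Delta H_{\alpha\alpha}
-\frac12\sum_{\alpha,\beta}|\nabla H_{\alpha\beta}|^2
\ =\ \sum_\alpha\Big(|A_\alpha|^2-2\sum_\beta|A_\alpha\xi_\beta|^2\Big)
-\operatorname{tr}(\Rc|_V).
\]
Each $H_{\alpha\beta}$ is constant along each of the commuting Killing fields,
so its gradient is orthogonal to $V$. That is, $A_\alpha$ maps $V$ into
$V^\perp$. With respect to $V\oplus V^\perp$, each of the two off-diagonal
blocks of the skew matrix $A_\alpha$ thus has squared norm
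$\sum_\beta|A_\alpha\xi_\beta|^2$. So every term in parentheses is non-negative.

(3) For $\varepsilon>0$, the function $\psi_\varepsilon:=\frac12\ln(\det
H+\varepsilon)$ is smooth on $B$. Where $\det H>0$ it is a convex increasing
function of $\psi$, so $\Delta\psi_\varepsilon\ge0$ there by (2). Where $\det
H=0$ it attains its minimum, so $\Delta\psi_\varepsilon\ge0$ there too. Hence
the decreasing limit $\psi$ is subharmonic on $B$. By (1) and the connectedness
of $B$, it is locally integrable, and $\Delta\psi$ is a non-negative Radon
measure. Locally, then, $\psi$ is a harmonic function minus the Green potential
of a finite measure. The gradient of the Green function is $O(d(x,y)^{1-m})$,
which is locally integrable, so $\psi\in W^{1,1}_{loc}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:static}}
Suppose that $\Rc_{\tg}\le0$. On each ball $B_a$ choose any basis of the center
of $\n_a$, and form $H$ and $\psi$ as in Lemma \ref{lem:Bochner}. If the center
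is trivial, set $\det H=1$. This defines $\psi$ on $U$.

Let $\gamma\in\G$ map a connected open subset of $B_a$ into $B_b$. By Theorem
\ref{thm:Fukaya}(1), $\gamma_*$ is an isomorphism from $\n_a$ to $\n_b$, so it
takes a basis of the first center to a basis of the second. Hence
$\psi\circ\gamma$ and $\psi$ differ by a constant. It follows that the open set
$\Omega:=\{\psi>-\infty\}$ and the vector field $\nabla\psi$ on $\Omega$ are
invariant.

By Lemma \ref{lem:Bochner}(3), $U\setminus\Omega$ has measure zero and
$\nabla\psi$ is locally integrable on $U$. Proposition \ref{prop:div}(2) now
gives
\begin{align}\label{eq:key}
\int_U\phi\ \mathrm{d}(\Delta\psi)\ =\
-\int_\Omega\langle\nabla\psi,\nabla\phi\rangle\ \dvol\ =\ 0.
\end{align}
Since $\Delta\psi$ and $\phi$ are non-negative, $\Delta\psi$ vanishes on
$U(3r)$, where $\phi>0$. By Weyl's lemma, $\psi$ agrees almost everywhere on
$U(3r)$ with a smooth harmonic function $h$. By continuity, $\det H=e^{2h}>0$
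everywhere on $U(3r)$.

So no non-zero element of the center of $\n_a$ has a zero in $B_a(3r)$. By Lemma
\ref{lem:central}, no non-zero element of $\n_a$ has one either. Since
$\pi(U(3r))=X$, Theorem \ref{thm:Fukaya}(2) shows that $X$ is a Riemannian
orbifold. This proves (1).

If $\Rc_{\tg}<0$, then $\Delta\psi=0$ is compatible with Lemma
\ref{lem:Bochner}(2) only if every center is trivial. A nilpotent Lie algebra
with trivial center is zero, so $X$ is an orbifold of dimension $m$. When closed
$m$-manifolds with a uniform lower bound on sectional curvature converge to a
compact space, their volumes converge to its $m$-dimensional Hausdorff measure
\cite[Theorem 10.8]{BGP}. This measure is positive for $X$, which proves (2).
\qed

\begin{remark}\label{rmk:examples}
Two examples show the roles of the curvature sign and of Proposition
\ref{prop:div}.

Divide $S^4\times\mathbb{R}$ by the isometry that rotates
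$S^4\subset\mathbb{C}^2\times\mathbb{R}$ by the scalar $e^{2\pi\sqrt{-1}/i}$ and
translates $\mathbb{R}$ by $i^{-2}$. The quotients form a controlled sequence
converging to $S^4/S^1$, which is not a Riemannian orbifold at the poles;
compare \cite[\S1]{NT1}. So Theorem \ref{thm:Fukaya} alone does not give an
orbifold.

Next, let the maps $z\mapsto2^jz+b$, with $j\in\mathbb{Z}$ and $b\in\mathbb{R}$,
act on the hyperbolic upper half-plane. The quotient is compact and the Lie
algebra is abelian, yet $\psi=-\ln\operatorname{Im}z$ satisfies $\Delta\psi=1$.
So no weight $\phi$ exists for this action, and \eqref{eq:key} really uses the
approximating closed manifolds.
\end{remark}

\section{Long-time limits of the flow}

It remains to compute the Ricci curvature of the unwrapped limit. By Shi's
estimates \cite{Shi}, the sequence $\{(M,g(t_i))\}$ of Theorem \ref{thm:main1}
and the sequence $\{(M,t_i^{-1}g(t_i))\}$ of Theorem \ref{thm:main2} are
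controlled, so the constructions of \S2 and \S3 apply to both.

\subsection{The Einstein equation on the unwrapped limit}
The first proposition is Hilaire's theorem \cite{Hilaire12}. Like his proof,
ours uses the strong maximum principle.

\begin{proposition}\label{prop:flat}
In the setting of Theorem \ref{thm:main1}, the unwrapped limit of
$\{(M,g(t_i))\}$ is Ricci flat.
\end{proposition}

\begin{proof}
The Ricci flows $\pi_i^*g(t_i+s)$, $s\in[-1,0]$, have uniform bounds on the
curvature and on each of its derivatives, and they converge at $s=0$. By
\cite[Lemma 2.4]{Hamilton95} and the Arzel\`a--Ascoli theorem, they sub-converge
smoothly on compact subsets of $U\times[-1,0]$ to a Ricci flow ending at $\tg$.
Its scalar curvature is non-negative by \eqref{eq:Rmin}.

If $\Sc_{\tg}$ has a zero in $B_a$, the strong maximum principle for
\eqref{eq:R} shows that the scalar curvature vanishes on $B_a\times[-1,0]$. Then
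\eqref{eq:R} shows that the Ricci curvature vanishes there too. So on each ball,
either $\Rc_{\tg}\equiv0$ or $\Sc_{\tg}>0$ everywhere.

By (G2), balls of different types have disjoint images under $\pi$. The finitely
many compact sets $\pi(\overline{B_a(r)})$ cover the connected space $X$, so all
balls have the same type. If it were the second type, then
$\min_M\Sc_{g(t_i)}>0$ for large $i$, contrary to \eqref{eq:Rmin}.
\end{proof}

\begin{proposition}\label{prop:Einstein}
In the setting of Theorem \ref{thm:main2}, the unwrapped limit of
$\{(M,t_i^{-1}g(t_i))\}$ satisfies $\Rc_{\tg}=-\frac12\tg$.
\end{proposition}

\begin{proof}
Put $g_i:=t_i^{-1}g(t_i)$ and $f_i:=-\ln u_{t_i}+b_i$. Choose the constant $b_i$
to absorb the Lagrange multiplier, so that the Euler--Lagrange equation of the
minimizer $u_{t_i}$ reads
\begin{align}\label{eq:EL}
2\Delta f_i-|\nabla f_i|^2+\Sc_{g_i}\ =\ f_i\qquad\text{on } (M,g_i).
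\end{align}
Evaluating at the extrema of $f_i$ gives $\min\Sc_{g_i}\le f_i\le\max\Sc_{g_i}$,
so $|f_i|\le C$. The function $w_i:=e^{-f_i/2}$ therefore satisfies $c\le w_i\le
C$ and $4\Delta w_i=(\Sc_{g_i}+2\ln w_i)w_i$. By interior $L^p$ and Schauder
estimates on $U$, the functions $f_i\circ\pi_i$ sub-converge in
$C^\infty_{loc}(U)$. The limit $f$ is invariant and satisfies \eqref{eq:EL} for
the metric $\tg$.

Since $|f_i|\le C$, the probability measure $u_{t_i}\dvol_{g(t_i)}$ is at least
$c|M|_{g_i}^{-1}\dvol_{g_i}$. So \eqref{eq:mu} gives
\[
\frac1{|M|_{g_i}}\int_M\big|\Rc_{g_i}+\nabla^2f_i+\tfrac12g_i\big|_{g_i}^2\
\dvol_{g_i}\ \le\ C\,t_i\mup'(t_i)\ \longrightarrow\ 0.
\]
By Proposition \ref{prop:div}(1),
\begin{align}\label{eq:soliton}
\Rc_{\tg}+\nabla^2f+\tfrac12\tg\ =\ 0
\end{align}
on $U(3r)$, and hence on $U$ by invariance. Subtracting the trace of
\eqref{eq:soliton} from the limit of \eqref{eq:EL} yields
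\[
\Delta f-|\nabla f|^2\ =\ f+\tfrac m2.
\]
Every orbit meets the compact set $\overline{U(r)}$, so $f$ attains its maximum
and its minimum on $U$. The last equation gives $\max f\le-\frac m2\le\min f$.
Thus $f$ is constant, and \eqref{eq:soliton} is the desired equation.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Pass to a subsequence as in \S2. The unwrapped limit is Ricci flat by
Proposition \ref{prop:flat}, so the Gromov--Hausdorff limit is a compact
Riemannian orbifold by Theorem \ref{thm:static}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Proposition \ref{prop:Einstein} and Theorem \ref{thm:static}(2), the numbers
$t_i^{-m/2}|M|_{g(t_i)}$ converge along a subsequence to some $v>0$. Since
$t^{-m/2}|M|_{g(t)}$ is non-increasing, $|M|_{g(t)}\ge vt^{m/2}$ for all $t>0$.
Together with $\diam(M,g(t))=O(t^{1/2})$, this is the first assertion.

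The metrics $t_i^{-1}g(t_i)$ now have a uniform lower bound on the injectivity
radius \cite{CGT}. Hence they sub-converge smoothly, up to diffeomorphisms, to a
metric on $M$ \cite{Hamilton95}. Proposition \ref{prop:Einstein} shows that this
metric has Einstein constant $-\frac12$.
\end{proof}

\section{Relations with earlier work}

The local ingredients above are known. Lemma \ref{lem:central} is \cite[Lemma
5.1]{Fukaya88}. Lemma \ref{lem:Bochner}(2) is the vertical trace of O'Neill's
formula for an abelian action, which is used in \cite{Lott10}, \cite{NT2} and
\cite{Huang}. Counting preimages of the exponential map by volume comparison, as
in Lemma \ref{lem:count}, goes back to Cheeger, Gromov and Taylor \cite{CGT}.
Proposition \ref{prop:div}(1) is a form of Fukaya's measured convergence
\cite{Fukaya87}, and its use to derive \eqref{eq:soliton} from \eqref{eq:mu}
follows \cite[\S6.1]{Huang}.

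Integrating against a cutoff function is a standard device on Riemannian
groupoids. Gorokhovsky and Lott \cite{GL} construct such functions from Haar
systems on frame bundles, and Hilaire \cite[\S2.6]{Hilaire14} derives from them
an integration by parts formula with an additional mean curvature term. The
weight in Proposition \ref{prop:div} comes directly from the approximating
manifolds. No additional term appears, and no derivative of $Z$ is involved, so
the proposition applies to the possibly singular field $\nabla\psi$.

Up to sign, $\nabla\psi$ is the mean curvature vector of the central orbits.
B\"ohm and Lafuente \cite{BL} study the mean curvature vector of nilpotent
orbits under the condition $\Rc\le0$, for global cocompact actions with a single
orbit type. In our setting the actions are only local, and the absence of
singular orbits is what has to be proved.

Finally, Naber and Tian \cite{NT2} prove more than Theorem \ref{thm:static}(1):
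when $\Rc_{\tg}=0$, the orbifold $X$ is itself Ricci flat. This is not part of
Huang's theorem, and we have not reproved it.

\end{document}
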